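\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}
\usepackage{mathptmx}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Assumption}{Assumption}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BR}{\mathrm{BR}_2}

\title{Forecast Errors and the Value of a Reputation for Honesty}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent We give an elementary proof of the theorem of Fudenberg, Gao, and Pei that a patient player who may be honest, and whose feasible actions are slightly uncertain, can secure approximately their expected Stackelberg payoff in every Nash equilibrium. The proof computes the second moment of one random variable, the discounted sum of the short-run players' forecast errors. It uses no posterior beliefs about types, no relative entropy, and no count of the periods in which the patient player is distrusted.

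\begin{spacing}{1.3}
\bigskip

A contractor who always delivers what was promised would like clients to take each new promise at face value. Clients, however, see only a noisy record of whether earlier promises were kept, and an attractive promise may itself make them suspicious. \citet*{FGP20}, henceforth FGP, show that patience overcomes both problems as long as every action is occasionally the only feasible one.

In their model, a long-run player privately observes a shock in each period, announces an action, and then plays against a myopic opponent. An \textit{honest type} must do what they announced, while an \textit{opportunistic type} need not. FGP's main result says that both types obtain approximately their expected Stackelberg payoff, or more, in all equilibria. Theorem \ref{Theorem1} below is that result, under the same assumptions and with an explicit payoff bound. The contribution of this paper is its proof.

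The idea is to give each public signal a \textit{score} that averages zero after a kept promise and at least one after a broken promise. A myopic player can distrust an announcement only if their forecast of the current score is bounded away from zero. The honest type's scores average zero, so persistent distrust of that type would mean forecast errors that persistently lean in one direction. But the errors of a Bayesian forecaster are uncorrelated, so their discounted average is small in mean square. It remains small conditional on any event of fixed positive probability, such as the event that the long-run player is honest.

FGP instead follow the posterior probability of the honest type, bound from below the relative entropy generated in a period of distrust, apply the chain rule to bound the expected number of such periods, and convert that number into a discounted payoff. Here one second-moment calculation replaces these steps and delivers the discounted bound directly. The cost is a slower rate of convergence, about which their theorem makes no claim: our error term has order $\sqrt{1-\delta}$, where $\delta$ is the discount factor, while the entropy method gives order $1-\delta$.

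The patience required by Theorem \ref{Theorem1} depends on how often each action is the only feasible one. Proposition \ref{Prop1} shows that no proof can remove this dependence.

\paragraph{Related Literature:} The model, the theorem, and the deviation that yields the payoff bound are due to FGP, as is the observation that distrust requires a substantial chance of a broken promise. Bounding equilibrium payoffs by the payoff from imitating a special type is the method of \cite{FL89,FL92}, and FGP's entropy argument adapts \cite{Gossner}. The journal version of their paper \citep*{FGP22} uses concentration inequalities to study a variant in which an announced action may turn out to be infeasible. We do not treat that variant.

The tools we use are classical. That Bayesian forecast errors are martingale differences, and therefore average out, is the basis of the calibration theorem of \cite{Dawid}. \citet*{KLS} relate calibration to merging of opinions, and \citet*{HPY} obtain Stackelberg payoffs against agents whose forecasts are assumed to be calibrated. The closest work in technique is \cite{Sorin}, which connects reputation bounds to merging and to the theory of \cite{AM}, where a second-moment bound controls the variation of posterior beliefs. We apply the second moment to the forecast errors themselves. This suffices because a single score detects every kind of broken promise, so the honest type's expected errors all have the same sign and cannot cancel.

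\section{Example: Product Choice Game with Noisy Complaints}\label{sec1}
A firm (row player) serves one consumer (column player) per period. Payoffs are those of FGP's product choice game:
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
 & $T$ & $N$ \\ \hline
$H$ & $1,2$ & $-1,0$ \\ \hline
$L$ & $2,-2$ & $0,0$ \\ \hline
\end{tabular}
\end{center}
In each period only $H$ is feasible with probability $\rho \in (0,1/2)$, only $L$ is feasible with probability $\rho$, and otherwise both are. The firm learns what is feasible and then announces an action. It is honest with probability $\pi_0$. A public complaint appears with probability $1/4$ if the firm does what it announced, and with probability $3/4$ if it does not. Let $\mu_t$ be the equilibrium probability of a broken promise in period $t$, given past complaints.

\paragraph{Trust:} Each action is played with probability at least $\rho$. So each announcement is made truthfully with probability at least $\rho-\mu_t$, and falsely with probability at most $\mu_t$. When $\mu_t<\rho/2$, the consumer therefore answers $H$ with $T$ and $L$ with $N$.

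\paragraph{Forecast Errors:} Score a complaint as $3/2$ and its absence as $-1/2$. The expected score is $0$ after a kept promise and $1$ after a broken one, so $\mu_t$ is the consumers' forecast of the score. Their errors are uncorrelated, with mean zero and variance at most one. The discounted average error thus has second moment at most $1-\delta$, and at most $(1-\delta)/\pi_0$ conditional on the firm being honest. Its conditional mean is the expected discounted average of $\mu_t$, which consequently cannot exceed $\sqrt{(1-\delta)/\pi_0}$.

A firm that always keeps its word, and announces $H$ whenever it can, earns $1-\rho$ on average if it is always believed. It loses at most $2$ in a period with $\mu_t \geq \rho/2$. So it can secure
\[
1-\rho-\frac{4}{\rho}\sqrt{\frac{1-\delta}{\pi_0}}.
\]
The general proof is this same calculation.

\section{Baseline Model}\label{sec2}
We use FGP's model. Player $1$, who has discount factor $\delta\in(0,1)$, meets a new short-run player $2_t$ in each period $t=0,1,\ldots$. The action sets $A$ and $B$, the set of payoff shocks $\Theta$, and the set of signals $Y$ are finite, and $\Omega$ is the collection of nonempty subsets of $A$.

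Period $t$ begins with a draw of $(\theta_t,\omega_t)$ from $p\in\Delta(\Theta\times\Omega)$, independently of player $1$'s type and of everything that happened earlier. Only player $1$ sees this draw. Player $1$ announces $m_t\in A$, and the two players then simultaneously pick $a_t\in\omega_t$ and $b_t\in B$. They receive $u_1(\theta_t,a_t,b_t)$ and $u_2(a_t,b_t)$. Finally, a signal $y_t$ is drawn from $F(\cdot|a_t,m_t)\in\Delta(Y)$. Positive affine transformations of payoffs do not affect equilibria, so we take $u_1$ and $u_2$ to have values in $[0,1]$.

Player $1$ privately knows their type. With probability $\pi_0\in(0,1)$ it is the honest type $\gamma_h$, who must choose $m_t\in\omega_t$ and $a_t=m_t$. Otherwise it is the opportunistic type $\gamma_o$, who may choose any $m_t\in A$ and any $a_t\in\omega_t$. Player $1$'s choices may depend on their type, the shocks so far, and all earlier play and signals. Player $2_t$ sees only $m_t$ and the \textit{record} $h^t\equiv(y_0,\ldots,y_{t-1})$.

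In a Nash equilibrium, each player $2_t$ maximizes the expectation of $u_2(a_t,b_t)$, and each type of player $1$ maximizes the expectation of $(1-\delta)\sum_{t=0}^\infty\delta^t u_1(\theta_t,a_t,b_t)$ over the strategies available to that type.

\section{Results}\label{sec3}
FGP make two assumptions. The first is that every action is sometimes forced. The second is that signals distinguish kept promises from broken ones without revealing which promise was kept.

\begin{Assumption}\label{Ass1}
$\rho\equiv\min_{a\in A}\Pr(\omega_t=\{a\})>0$.
\end{Assumption}

\begin{Assumption}\label{Ass2}
(i) The distribution $F^*\equiv F(\cdot|a,a)$ is the same for all $a\in A$, and (ii) it lies outside the convex hull of $\{F(\cdot|a,m):a\neq m\}$.
\end{Assumption}

Let $\BR(a)\equiv\arg\max_{b\in B}u_2(a,b)$, and define
\[
u_1^*(\theta,\omega)\equiv\max_{a\in\omega}\min_{b\in\BR(a)}u_1(\theta,a,b).
\]
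Averaging with and without the feasibility constraint gives
\[
u_1^*\equiv\sum_{\theta,\omega}p(\theta,\omega)\,u_1^*(\theta,\omega)
\qquad\text{and}\qquad
v_1^*\equiv\sum_{\theta,\omega}p(\theta,\omega)\,u_1^*(\theta,A).
\]
The second number is player $1$'s \textit{expected Stackelberg payoff}. Player $1$'s action choice is \textit{$\varepsilon$-flexible} if $\Pr(\omega_t=A)\geq 1-\varepsilon$.

\begin{Theorem}\label{Theorem1}
Under Assumptions \ref{Ass1} and \ref{Ass2}, there is a constant $K$, depending only on $u_2$ and $F$, such that in every Nash equilibrium both types of player $1$ obtain at least
\begin{equation}\label{bound}
u_1^*-\frac{K}{\rho}\sqrt{\frac{1-\delta}{\pi_0}}.
\end{equation}
In particular, given $\eta>0$, there are $\underline{\delta}\in(0,1)$ and $\varepsilon>0$ such that both types obtain at least $v_1^*-\eta$ in every Nash equilibrium whenever $\delta>\underline{\delta}$ and the action choice is $\varepsilon$-flexible.
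\end{Theorem}

The last sentence is Theorem 1 of FGP. Letting $\delta\to1$ in (\ref{bound}) also gives their remark that a patient player can secure approximately $u_1^*$ without any flexibility requirement.

Appendix \ref{secA} contains the whole proof. Step 1 shows that player $2$ believes every announcement when the forecast score is low. Step 2 shows that the forecast is low on average when player $1$ is honest. Step 3 computes the payoff from keeping one's word.\footnote{At the point corresponding to Step 1, FGP's Appendix A states that every \textit{announcement} has probability above $\rho$ given the record. This can fail, because the opportunistic type may announce infeasible actions; Appendix \ref{secB} gives an instance. Step 1 uses only that every \textit{action} has probability at least $\rho$. The same observation repairs that point in their argument.}

The proof takes $\varepsilon=\eta/2$ whatever the distribution $p$, and $\underline{\delta}$ depends on $p$ only through $\rho$. The next result, proved in Appendix \ref{secB} and not used in the proof of the theorem, shows that $\underline{\delta}$ cannot be chosen independently of $p$.

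\begin{Proposition}\label{Prop1}
Let $y_t=\mathbf{1}\{a_t=m_t\}$. There are stage-game payoffs with $v_1^*=1$ such that, for all $\pi_0,\delta,\varepsilon\in(0,1)$, some $\varepsilon$-flexible environment satisfying Assumptions \ref{Ass1} and \ref{Ass2} has a Nash equilibrium in which both types obtain less than $1/2$.
\end{Proposition}

\section{Extensions}\label{sec4}
The same three steps cover two other settings.

\paragraph{Additional Types:} Steps 1 and 2 do not use the opportunistic type's incentives. So (\ref{bound}) still holds for the honest and opportunistic types when other types, with arbitrary feasible behavior, share the prior probability $1-\pi_0$.

\paragraph{Announcing Product Quality:} In another of FGP's models, player $1$ chooses effort $a_t\in A$, privately sees a quality $x_t$ drawn from a distribution $q(\cdot|a_t)$ on a finite set $X$, and reports $m_t\in X$. The honest type chooses effort freely but must report $m_t=x_t$. Player $2_t$ picks $b_t$ after seeing $m_t$ and the signals $y_r=\mathbf{1}\{m_r=x_r\}$ for $r<t$. Payoffs are $u_1(a_t,b_t)$ and $u_2(x_t,b_t)$, both in $[0,1]$. Let
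\[
v^{**}\equiv\max_{a\in A}\sum_{x\in X}q(x|a)\min_{b\in\BR(x)}u_1(a,b).
\]

\begin{Corollary}\label{Cor1}
If $\rho\equiv\min_{a,x}q(x|a)>0$, then in every Nash equilibrium both types obtain at least $v^{**}-(K/\rho)\sqrt{(1-\delta)/\pi_0}$, where $K$ depends only on $u_2$.
\end{Corollary}

This implies FGP's Corollary 2. Appendix \ref{secC} gives the substitutions needed.

\appendix
\section{Proof of Theorem 1}\label{secA}
Since $A$ and $B$ are finite, there is $g\in(0,1]$ such that $u_2(a,b')-u_2(a,b)\geq g$ whenever $b'\in\BR(a)$ and $b\notin\BR(a)$. By Assumption \ref{Ass2} and the separating hyperplane theorem, some function $s:Y\to\mathbb{R}$ has a strictly higher mean under each $F(\cdot|a,m)$ with $a\neq m$ than under $F^*$. After adding a constant to $s$ and rescaling it,
\begin{equation}\label{score}
\sum_{y}F^*(y)s(y)=0
\qquad\text{and}\qquad
\sum_{y}F(y|a,m)s(y)\geq1\quad\text{for all }a\neq m.
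\end{equation}
Let $C\equiv\max_y|s(y)|$ and $K\equiv2C/g$.

Take a Nash equilibrium, and let $\Pr$ and $\E$ refer to the distribution of types and plays that it induces. On records of positive probability, define the forecast $\mu_t\equiv\E[s(y_t)\,|\,h^t]$. By (\ref{score}),
\begin{equation}\label{lie}
\mu_t\geq\Pr(a_t\neq m_t\,|\,h^t)\geq0.
\end{equation}

\paragraph{Step 1:} \textit{If $\mu_t<g\rho/2$, then player $2_t$ answers every announcement $m$ with an action in $\BR(m)$.}

Assumption \ref{Ass1} gives $\Pr(a_t=m\,|\,h^t)\geq\rho$. So by (\ref{lie}), given $h^t$, announcement $m$ is made and kept with probability at least $\rho-\mu_t>0$, and is made and broken with probability at most $\mu_t$. For $b'\in\BR(m)$ and $b\notin\BR(m)$, it follows that
\[
\E\Big[\big(u_2(a_t,b')-u_2(a_t,b)\big)\mathbf{1}\{m_t=m\}\,\Big|\,h^t\Big]
\geq g(\rho-\mu_t)-\mu_t\geq g\rho-2\mu_t>0.
\]
Thus $(h^t,m)$ is on the equilibrium path, and $b$ is not optimal there.

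\paragraph{Step 2:} \textit{The forecasts satisfy $(1-\delta)\sum_{t=0}^\infty\delta^t\,\E[\mu_t\,|\,\gamma_h]\leq C\sqrt{(1-\delta)/\pi_0}$.}

Let $e_t\equiv\mu_t-s(y_t)$ and $D\equiv\sum_{t=0}^\infty\delta^te_t$. The errors $e_t$ are uniformly bounded, so we may exchange sums and expectations. For $r<t$ we have $\E[e_re_t]=0$, because $h^t$ determines $e_r$ and $\E[e_t\,|\,h^t]=0$. Also $\E[e_t^2]=\E[s(y_t)^2]-\E[\mu_t^2]\leq C^2$. Hence
\begin{equation}\label{key}
\pi_0\big(\E[D\,|\,\gamma_h]\big)^2\leq\pi_0\,\E[D^2\,|\,\gamma_h]\leq\E[D^2]
=\sum_{t=0}^\infty\delta^{2t}\,\E[e_t^2]\leq\frac{C^2}{1-\delta}.
\end{equation}
The honest type keeps every promise, so $\E[s(y_t)\,|\,\gamma_h]=0$ by (\ref{score}). Therefore $\E[D\,|\,\gamma_h]=\sum_t\delta^t\,\E[\mu_t\,|\,\gamma_h]$, and the claim follows from (\ref{key}).

\paragraph{Step 3:} \textit{Each type can secure (\ref{bound}).}

Either type can deviate to announcing and playing, in every period, an action in $\omega_t$ that attains $u_1^*(\theta_t,\omega_t)$. The signals are then i.i.d.\ with distribution $F^*$, exactly as under the honest type's equilibrium strategy. So the deviation reaches only records of positive equilibrium probability, and under it the function $\mu_t$ of the record has mean $\E[\mu_t\,|\,\gamma_h]$. The deviator's period-$t$ payoff is at least
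\[
u_1^*(\theta_t,\omega_t)-\frac{2\mu_t}{g\rho}.
\]
This follows from Step 1 if $\mu_t<g\rho/2$, and otherwise it holds because the expression is at most zero. Taking expectations and discounted averages, and applying Step 2, shows that the deviation yields at least (\ref{bound}). Each type's equilibrium payoff is at least as large.

Finally, $\varepsilon$-flexibility implies $u_1^*\geq v_1^*-\varepsilon$, since payoffs lie in $[0,1]$. The last sentence of the theorem follows by taking $\varepsilon=\eta/2$ and any $\underline{\delta}\in(0,1)$ with $(K/\rho)\sqrt{(1-\underline{\delta})/\pi_0}\leq\eta/2$. \qed

\section{Proof of Proposition 1}\label{secB}
Take the actions, the distribution of feasible sets, and (up to normalization) player $2$'s payoffs from Section \ref{sec1}. Let $\Theta$ be a singleton and $u_1=\mathbf{1}\{b=T\}$, so that $v_1^*=1$. Choose $\rho\in(0,\varepsilon/2]$ small enough that $n\equiv\lfloor(1-\pi_0)(1-\rho)/\rho\rfloor$ satisfies $\delta^n<1/2$. Consider these strategies.
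\begin{enumerate}
\item Player $2_t$ plays $T$ if $t\geq n$ and $m_t=H$, and plays $N$ otherwise.
\item Both types of player $1$ play $L$ whenever it is feasible in periods $t<n$, and $H$ whenever it is feasible in periods $t\geq n$.
\item The honest type announces the action they will play. The opportunistic type privately draws $\tau$ uniformly from $\{0,\ldots,n-1\}$, announces truthfully before period $\tau$, and announces $H$ from period $\tau$ on.
\end{enumerate}
Player $2$ ignores the record, and each type maximizes their current payoff in every period. So both types are best replying, and each obtains at most $\delta^n<1/2$.

It remains to check player $2$'s incentives on the equilibrium path. Announcement $L$ is always truthful, so $N$ is optimal after it. If $t\geq n$, announcement $H$ is kept with probability at least $1-\rho>1/2$, so $T$ is optimal. If $t<n$ and the record shows a broken promise, then $H$ is announced for sure and kept with probability $\rho<1/2$, so $N$ is optimal. Now let $t<n$ and consider the record with no broken promise. The probability that this record occurs and is followed by a truthful $H$ is at most $\rho$. It occurs and is followed by a false $H$ whenever player $1$ is opportunistic, $\tau=t$, and $L$ is feasible, an event of probability $(1-\pi_0)(1-\rho)/n\geq\rho$. So $N$ is again optimal. \qed

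\medskip
In this equilibrium, both types reach period $n$ without a broken promise with positive probability. At that record only the honest type announces $L$, and only when forced to, so announcement $L$ has probability strictly less than $\rho$.

\section{Proof of Corollary 1}\label{secC}
Follow Appendix \ref{secA} with $x_t$ in place of $a_t$, with $g$ defined from $u_2$ on $X\times B$, and with $s(y)=1-y$, so that $C=1$. Then (\ref{lie}) holds, $\Pr(x_t=m\,|\,h^t)\geq\rho$ for every $m\in X$, and the honest type's score is always zero. Steps 1 and 2 therefore apply unchanged. In Step 3, let player $1$ always report truthfully and choose an effort $a$ that attains $v^{**}$. This produces the same record as the honest type's equilibrium strategy. The period-$t$ payoff is at least $\min_{b\in\BR(x_t)}u_1(a,b)-2\mu_t/(g\rho)$, and the first term has mean $v^{**}$. Step 2 gives the bound with $K=2/g$. \qed

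\end{spacing}

\end{document}
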